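\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\hK}{\hat K}
\newcommand{\red}[1]{\widetilde{\mathbf{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sym}{Sym}

\title{Brane Tensions and Coupling Constants\\ from an Arbitrary M-Theory Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anomaly cancellation is solved on a boundary of M-theory without assuming boundary supersymmetry, the gauge group $E_8$ or the form of the fivebrane term. Any boundary with gauge flux forces the standard Chern-Simons terms and the standard membrane and fivebrane tensions. For a simple gauge group the coupling constant is $\lambda^2=4\pi(4\pi\kappa^2)^{2/3}/k$ with $k$ an integer. Allowing fermions of both chiralities, we find exactly which $k$ occur for each simple Lie algebra. All of them occur except for $\mathfrak{so}(N\ge17)$, $\mathfrak e_6$, $\mathfrak e_7$ and $\mathfrak e_8$, where $k$ obeys explicit congruences. For the simply connected groups none of these solutions has a global anomaly.
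\end{abstract}

\section{Introduction and summary}

In this paper the brane tensions and boundary coupling constants of M-theory are computed from anomaly cancellation on a boundary whose gauge group and chiral spectrum are left arbitrary.

The boundary of Ho\v{r}ava and Witten \cite{HW} carries an $E_8$ vector multiplet. Conrad \cite{Conrad} showed that in ``downstairs'' units, where the Einstein term has coefficient $1/2\kappa^2$, it leads to
\begin{equation}\label{standard}
\lambda^2=\lambda_0^2\equiv4\pi(4\pi\kappa^2)^{2/3},\qquad
T_2=\left(\frac{(2\pi)^2}{2\kappa^2}\right)^{1/3},\qquad
T_5=\left(\frac{2\pi}{(2\kappa^2)^2}\right)^{1/3}.
\end{equation}
His inputs were the $E_8$ spectrum, the form of the fivebrane term, and the normalization of the boundary flux taken from \cite{Alwis,Flux}. The calculation was re-examined in \cite{Lu,Harmark,BM}. Harmark \cite{Harmark} obtained $T_2$ by a divisibility argument from Witten's flux quantization law, and Bilal and Metzger \cite{BM} fixed the bulk coefficients from the anomalies of the fivebrane. The boundary in all of this work is the supersymmetric one.

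Montero and Zapata \cite{MZ} dropped boundary supersymmetry, keeping the bulk terms fixed. With fermions of one chirality they found nothing new for the algebras they examined. With both chiralities a finite scan produced solutions for $G_2$, and the general problem was left open. Their result has since been quoted as excluding groups other than $E_8$ and $G_2$ \cite{Web}. We solve the problem with both chiralities for every simple Lie algebra, and obtain three results.

\medskip
\noindent{\bf (I) The tensions do not depend on the boundary.} Let the bulk have parity invariant Chern-Simons terms with unknown coefficients. Suppose that it admits one anomaly-free boundary, with any compact connected gauge group and any spin-$\frac12$ spectrum, on which the four-form depends non-trivially on the gauge field. Then, for some constant $\mu$, the Chern-Simons terms descend from
\begin{equation}\label{bulk}
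\frac16\hK^3-\hK X_8,\qquad \hK=\mu K_4,\qquad X_8=\frac1{48}\Bigl(p_2-\frac14p_1^2\Bigr).
\end{equation}
With the supergravity normalization of the $CKK$ term, $T_2$ and $T_5$ take the values \eqref{standard}. The half-integral shift of the flux follows as well.

\medskip
\noindent{\bf (II) All coupling constants.} For a simple gauge algebra an anomaly-free spectrum exists if and only if
\begin{equation}\label{coupling}
\lambda^2=\frac{4\pi(4\pi\kappa^2)^{2/3}}{k}
\end{equation}
where $k$ is a non-zero integer satisfying the following condition:
\begin{equation}\label{table}
\begin{array}{l|l}
\text{gauge algebra}&\text{condition on }k\\ \hline
\mathfrak{su}(N),\ \mathfrak{sp}(N),\ \mathfrak{so}(7\le N\le16),\ \mathfrak g_2,\ \mathfrak f_4&\text{none}\\
\mathfrak{so}(N\ge17)&k\text{ even}\\
\mathfrak e_6&k\not\equiv3\bmod4\\
\mathfrak e_7&k\text{ even or }k\equiv1\bmod8\\
\mathfrak e_8&\text{as for }\mathfrak e_7,\text{ and }k\not\equiv2\bmod3
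\end{array}
\end{equation}
Conrad's value is the entry $(\mathfrak e_8,k=1)$, and the $G_2$ example of \cite{MZ} has $k=5$. The positive values for $\mathfrak e_8$ begin $1,4,6,9,10,12$. No choice of fermions puts $\mathfrak{so}(32)$ at $k=1$ or $\mathfrak e_8$ at $k=2$ on a boundary. On the other hand, every compact connected Lie group occurs on some anomaly-free boundary.

\medskip
\noindent{\bf (III) No global anomalies.} For a simple and simply connected gauge group, every spectrum that cancels the local anomalies also cancels the global ones. Hence \eqref{table} is the full list of constraints from both.

\medskip
These are statements about anomalies, and we do not claim that every solution is realized dynamically. The constant $\lambda$ is defined through the boundary condition on $K_4$. Supersymmetry identifies it with the coupling in the Yang-Mills kinetic term \cite{HW}, but without supersymmetry the two may differ. The tensions are identified with the corresponding charges, as in \cite{Conrad}. Tensor fields localized on the boundary are not considered, and the couplings of product groups are not classified.

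Section~\ref{not} fixes the conventions. Section~\ref{local} solves the local anomaly equation and gives $T_5$, and section~\ref{membrane} gives $T_2$, which completes (I). Sections~\ref{levels} and~\ref{global} prove (II) and (III).

\section{Notations and conventions}\label{not}

We work downstairs on a spin manifold $M^{11}$ with boundary $M^{10}$ and omit wedge products. The Pontryagin forms are $p_i$, with $p_1=-\tr R^2/8\pi^2$. The bulk action is
\begin{equation}
S=\frac1{2\kappa^2}\int_{M^{11}}\Bigl(R*1-\frac12K_4*K_4\Bigr)
+2\pi\int_{M^{11}}C_3\bigl(\alpha K_4^2+\beta p_1^2+\gamma p_2\bigr).
\end{equation}
The last integral is the Chern-Simons term of
\begin{equation}
P(K_4)=\alpha K_4^3+K_4(\beta p_1^2+\gamma p_2).
\end{equation}
This is the most general twelve-form built from $K_4$ and the $p_i$ that is odd in $K_4$, as parity requires. The real constants $\alpha,\beta,\gamma$ are unknown for now. In \cite{Conrad} the first has its supergravity value and the last defines $T_5$:
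\begin{equation}\label{sugra}
\alpha=\frac1{24\pi\kappa^2},\qquad \gamma=-\frac1{96\kappa^2T_5}.
\end{equation}

The gravitino obeys the chiral boundary condition of \cite{HW}. The boundary carries a gauge field for a compact connected group $G$ and Majorana-Weyl fermions in real representations $V_+$ and $V_-$, where $+$ is the chirality of the gaugino in \cite{HW}.\footnote{A Weyl fermion in a complex representation $W$ counts as a Majorana-Weyl fermion in $W\oplus\bar W$.} Anomalies depend only on the real virtual representation $V=V_+-V_-$.

We regard Chern-Weil forms as Weyl invariant polynomials on the Cartan algebra, so that a polynomial of degree $j$ is a $2j$-form. \emph{All Chern characters are truncated after degree six.} For real $V$ only even degrees occur:
\begin{equation}
\ch V=n_0+v_2+v_4+v_6 .
\end{equation}

The boundary condition on the four-form is
\begin{equation}\label{bc}
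K_4\big|_{M^{10}}=f+s\,p_1,\qquad f\neq0,
\end{equation}
where $f$ is an invariant quadratic polynomial in the field strength $F$ and $s$ is an unknown constant. For simple $G$ we write
\begin{equation}\label{deflambda}
f=-\frac{\kappa^2}{\lambda^2}\tr F^2,\qquad x=-\frac{\tr F^2}{16\pi^2},
\end{equation}
where $\tr$ is the adjoint trace divided by the dual Coxeter number. For $E_8$ this is the $\lambda$ of \cite{Conrad}. The form $x$ represents the generator of $H^4(BG;\mZ)$ for simply connected $G$. As a polynomial it is $x(v)=\frac12(v,v)$, with long roots of squared length two.

\section{Local anomaly cancellation}\label{local}

The anomaly of the boundary fermions, together with the share of the gravitino that belongs to one boundary, is \cite{HW,Flux,MZ}
\begin{equation}\label{I12}
\begin{aligned}
I_{12}={}&\frac12\bigl[\hat A\ch V\bigr]_{12}+\frac14\bigl[\hat A(\ch T-4)\bigr]_{12}\\
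={}&\frac{(128-31n_0)p_1^3+(44n_0-832)p_1p_2+(3968-16n_0)p_3}{1935360}\\
&+\frac{v_6}2-\frac{p_1v_4}{48}+\frac{(7p_1^2-4p_2)v_2}{11520},
\end{aligned}
\end{equation}
where $T$ is the twelve-dimensional tangent bundle. Inflow cancels it precisely when
\begin{equation}\label{cancel}
I_{12}=P(f+sp_1)
\end{equation}
holds as a polynomial identity.\footnote{The orientation is that of \cite{Conrad}. The opposite sign in \eqref{cancel} is absorbed by $C_3\to-C_3$.}

The right-hand side contains no $p_3$, so $n_0=248$. The first fraction in \eqref{I12} then becomes $p_1p_2/192-p_1^3/256$. The coefficient of $p_1p_2$ gives $\gamma s=1/192$, so $s\ne0$ and we may set
\begin{equation}
\mu=-\frac1{4s},\qquad \hK=\mu K_4,\qquad a=\mu f,\qquad \hK\big|_{M^{10}}=a-\frac{p_1}4 .
\end{equation}
Write $P=\hat\alpha\hK^3+\hK(\hat\beta p_1^2+\hat\gamma p_2)$. The coefficients of $p_1p_2,\ p_1^3,\ p_2,\ p_1^2,\ p_1$ and $1$ in \eqref{cancel} give, in this order,
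\begin{equation}\label{six}
\begin{aligned}
&\hat\gamma=-\frac1{48},&\quad&4\hat\alpha+64\hat\beta=1,&\quad&v_2=-2880\,\hat\gamma\,a,\\
&\Bigl(\frac{3\hat\alpha}{16}+\hat\beta\Bigr)a=\frac{7v_2}{11520},&&v_4=36\hat\alpha\,a^2,&&v_6=2\hat\alpha\,a^3 .
\end{aligned}
\end{equation}
The first and third equations yield $v_2=60a$. Since $a\ne0$, the fourth becomes $36\hat\alpha+192\hat\beta=7$, and with the second this gives
\begin{equation}
\hat\alpha=\frac16,\qquad\hat\beta=\frac1{192}.
\end{equation}
Thus \eqref{cancel} is equivalent to the bulk terms \eqref{bulk} together with
\begin{equation}\label{master}
\ch V=248+60a+6a^2+\frac13a^3 .
\end{equation}
No property of $G$ or $V$ has been used.\footnote{The hypothesis $f\neq0$ is needed. For $f=0$ any multiple of $\hK(\hK^2-p_1^2/16)$ can be added to $P$ without changing \eqref{cancel}.} For fixed standard bulk terms and simple $G$, equation \eqref{master} is the system of constraints studied in \cite{MZ}.

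Now $\alpha=\mu^3/6$ and $\gamma=-\mu/48$. Comparison with \eqref{sugra} gives
\begin{equation}\label{mu}
\mu=(4\pi\kappa^2)^{-1/3},\qquad T_5=\frac1{2\kappa^2\mu}=\left(\frac{2\pi}{(2\kappa^2)^2}\right)^{1/3}.
\end{equation}
For simple $G$ we have $a=kx$ with a real number $k\neq0$. By \eqref{deflambda}, $\kappa^2/\lambda^2=k/16\pi^2\mu$, which is \eqref{coupling}.

\section{The membrane tension}\label{membrane}

Let the membrane couple through $\exp(iT_2\int C_3)$, and write $T_2/2\pi=q\mu$ with $q>0$. We use the divisibility argument of \cite{Harmark}, but leave the shift in the quantization law undetermined. So assume only that on spin manifolds the allowed fluxes are
\begin{equation}\label{quant}
\Bigl[\frac{T_2K_4}{2\pi}\Bigr]=[q\hK]=\rho\,\frac{p_1}2+\text{an arbitrary integral class}
\end{equation}
for some real constant $\rho$.

The class $p_1/2$ has period one on the four-sphere in $\mathbb{HP}^2$. Parity must map allowed fluxes to allowed fluxes, so $2\rho\in\mZ$. Take $M^{10}=\mathbb{HP}^2\times\mR^2$ with the trivial gauge bundle. There $q\hK=-qp_1/4$, so \eqref{quant} gives $q/2+\rho\in\mZ$. Hence $q$ is an integer.

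Next take the twelve-manifold $S^4\times S^4\times S^4$, with one unit of $q\hK$ on each factor. Its Pontryagin classes vanish, so the gravitino contributes no sign, and $\int P=q^{-3}$. The exponentiated Chern-Simons term is well defined only if this is an integer. Therefore $q=1$ and $\rho\equiv\frac12\bmod1$. The second statement is the quantization law of \cite{Flux}, and the first gives
\begin{equation}
T_2=2\pi\mu=\left(\frac{(2\pi)^2}{2\kappa^2}\right)^{1/3}.
\end{equation}
This proves (I).

\section{The Yang-Mills coupling constants}\label{levels}

Let $G$ be simple. Local anomalies see only the Lie algebra, so we take $G$ simply connected. Let $L(G)$ be the ring of truncated Chern characters of real virtual representations. It contains the integers, so by \eqref{master} the value $k$ is allowed precisely when $L(G)$ contains
\begin{equation}\label{Ek}
E(k)=60kx+6k^2x^2+\frac13k^3x^3=k\,e_1+\binom k2e_2+\binom k3e_3,
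\end{equation}
where
\begin{equation}
e_1=60x+6x^2+\tfrac13x^3,\qquad e_2=12x^2+2x^3,\qquad e_3=2x^3 .
\end{equation}
We write $\widetilde W=\ch W-\dim W$. Branching rules are taken from \cite{Slansky}.

We use three tools. First, a homomorphism $H\to G$ of Dynkin index one preserves $x$, so any polynomial in $x$ that lies in $L(G)$ also lies in $L(H)$. This applies to
\begin{gather*}
G_2\subset F_4\subset E_6\subset E_7\subset E_8,\qquad Spin(16)\to E_8,\\
Sp(N)\subset SU(2N),\qquad SU(N)\subset Spin(2N),\qquad Spin(N)\subset Spin(N+1),
\end{gather*}
where the spin groups have $N\ge7$.

Second, the complex representation ring of $G$ is a polynomial ring. As generators one may take any Weyl invariant elements whose leading terms are the fundamental weights \cite{Bourbaki}. We use either orbit sums or the exterior powers of \cite{Adams}.

Third, we restrict to the $SU(2)$ of a long root, whose doublet has weights $\pm t$. There $x=t^2$, and every character is an integer polynomial
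\begin{equation}\label{ny}
n_0+n_1y+n_2y^2+n_3y^3+\dots,\qquad y=2\cosh t-2 .
\end{equation}
The doublet is $2+y$ and the triplet is $3+4y+y^2$. Inverting the definition of $y$,
\begin{equation}\label{inv}
t^2=y-\frac{y^2}{12}+\frac{y^3}{90}+\dots,
\end{equation}
so that
\begin{equation}\label{Ey}
E(k)=60k\,y+(6k^2-5k)\,y^2+2\binom k3y^3 .
\end{equation}
If $k$ is allowed, the first coefficient shows that it is rational. The last shows that it is a root of the monic integer polynomial $k(k-1)(k-2)-3n_3$. Hence \emph{$k$ is an integer}.

\subsection{$E_8$}

All representations of $E_8$ are real, and the only Weyl invariants of degree at most six are the powers of $x$. Consider a Weyl orbit of $240\nu$ weights $w$ with $(w,w)=2m$. For $j\le3$ the sum $\sum_w w(v)^{2j}$ is a multiple of $x(v)^j$. Averaging over the direction of $v$ shows that the multiple is $\nu m^j$ times its value for the roots. The roots restrict to $240+60y+y^2$, which is $240+E(1)$ by \eqref{Ey}. The orbit sum therefore has Chern character\footnote{Orbit sums were used to compute low-degree Chern characters in \cite{BNZ}.}
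\begin{equation}
240\nu+\nu E(m).
\end{equation}
For the eight fundamental weights, $2m$ is a diagonal entry of the inverse Cartan matrix and $240\nu$ is the index of the stabilizer in the Weyl group:
\begin{equation}\label{orbits}
\begin{array}{c|cccccccc}
m&1&2&3&4&6&7&10&15\\ \hline
\nu&1&9&28&72&252&288&1008&2016
\end{array}
\end{equation}
We claim that
\begin{equation}\label{LE8}
L(E_8)=\mZ\oplus\mZ e_1\oplus3\mZ e_2\oplus4\mZ e_3 .
\end{equation}
The right-hand side is a ring, because $e_1^2=300e_2+60e_3$, $e_1e_2=360e_3$, and the other products of the $e_i$ vanish. It contains the eight generators, because each column of \eqref{orbits} has $3\mid\nu\binom m2$ and $4\mid\nu\binom m3$. So it contains $L(E_8)$.

Conversely, the first three columns and $e_1^2$ show that $L(E_8)$ contains
\begin{equation*}
e_1,\qquad u_1=9e_2,\qquad u_2=84e_2+28e_3,\qquad u_3=300e_2+60e_3 .
\end{equation*}
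Since $3u_2-28u_1=84e_3$ and $u_3-u_2-24u_1=32e_3$, it contains $4e_3$. It then contains $84e_2$, and with $u_1$ also $3e_2$. This proves \eqref{LE8}.

By \eqref{Ek}, $k$ is allowed exactly when $3\mid\binom k2$ and $4\mid\binom k3$. The first condition says $k\not\equiv2\bmod3$. The second says $8\mid k(k-1)(k-2)$, that is, $k$ is even or $k\equiv1\bmod8$. For example, $k=4$ is realized by
\begin{equation}
V=\Sym^2\mathbf{248}-\Lambda^2\mathbf{248}
=\mathbf1+\mathbf{3875}+\mathbf{27000}-\mathbf{248}-\mathbf{30380},
\end{equation}
since $\Sym^2-\Lambda^2$ multiplies the part of degree $j$ of a Chern character by $2^j$.

\subsection{$E_7$}

The groups $E_7$, $E_6$ and $F_4$ have no cubic invariant and no independent quartic one. For them \eqref{ny} gives
\begin{equation}\label{low}
\widetilde W=n_1x+\Bigl(\frac{n_1}{12}+n_2\Bigr)x^2+(\text{degree}\ge5).
\end{equation}
If $W$ restricts to $p$ doublets and otherwise to singlets, the generating function of its exterior powers is $(1+\tau)^{\dim W-2p}\bigl((1+\tau)^2+\tau y\bigr)^p$. Hence
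\begin{equation}\label{ext}
n_j(\Lambda^iW)=\binom pj\binom{\dim W-2j}{i-j}.
\end{equation}
The $\mathbf{56}$ contains 12 doublets. The $\mathbf{133}$ contains one triplet and 32 doublets, and the $\mathbf{912}$ contains 32 triplets and 232 doublets. The seven generators of the representation ring thus restrict as follows:
\begin{equation*}
\begin{array}{c|cccc|ccc}
&\mathbf{133}&\Lambda^2\mathbf{133}&\Lambda^2\mathbf{56}&\Lambda^4\mathbf{56}&\mathbf{56}&\Lambda^3\mathbf{56}&\mathbf{912}\\ \hline
n_0&133&8778&1540&367290&56&27720&912\\
n_1&36&4716&648&297648&12&17172&360\\
n_2&1&755&66&87516&0&3432&32\\
n_3&0&32&0&11000&0&220&0
\end{array}
\end{equation*}
The center acts as $+1$ on the first four and as $-1$ on the last three. An irreducible representation of $E_7$ is real in the first case and pseudoreal in the second. A real virtual representation is therefore an integer combination of monomials in the generators with central sign $+1$, plus twice such a combination with central sign $-1$.

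Define two additive groups of integer polynomials modulo $y^4$:
\begin{equation*}
S_+=\{n_1\equiv12n_2\bmod24,\ \ 8\mid n_3\},\qquad
S_-=\{2\mid n_0,\ \ 12\mid n_1,\ \ 2\mid n_2,\ \ 4\mid n_3\}.
\end{equation*}
The first four generators lie in $S_+$ and the last three in $S_-$. Multiplying polynomials gives
\begin{equation*}
S_+S_+\subset S_+,\qquad S_-S_-\subset S_+,\qquad S_+S_-\subset S_-,\qquad 2S_-\subset S_+ .
\end{equation*}
For instance, in $S_+S_+$ the cross term $n_1n_2'+n_1'n_2$ is congruent to $24n_2n_2'$ modulo 24. So every real virtual representation has $8\mid n_3$. By \eqref{Ey}, an allowed $k$ has $4\mid\binom k3$.

For the converse write $\red{56}=12x+x^2+b$, with $b$ of degree six. The branching $\mathbf{248}\to\mathbf{133}+2\cdot\mathbf{56}+3\cdot\mathbf1$ gives $\red{133}=36x+4x^2+\frac13x^3-2b$. The real virtual representation $W=\Sym^2\mathbf{56}-\Lambda^2\mathbf{56}$ has $\widetilde W=48x+16x^2+64b$. Hence $L(E_7)$ contains
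\begin{equation}
12\cdot\red{133}-40\cdot\red{56}+\widetilde W=24x^2+4x^3=2e_2 .
\end{equation}
Together with \eqref{LE8} this puts $e_1$, $e_2$ and $4e_3$ in $L(E_7)$. So $4\mid\binom k3$ is also sufficient.

\subsection{$E_6$, $F_4$ and $G_2$}

The representation ring of $E_6$ is generated by $\mathbf{27}$, $\Lambda^2\mathbf{27}$, their conjugates, and the self-conjugate representations $\Lambda^3\mathbf{27}$ and $\mathbf{78}$. The $\mathbf{27}$ contains 6 doublets, and the $\mathbf{78}$ contains one triplet and 20 doublets. By \eqref{ext}, the triples $(n_1,n_2,n_3)$ of $\mathbf{27}$, $\Lambda^2\mathbf{27}$, $\Lambda^3\mathbf{27}$ and $\mathbf{78}$ are
\begin{equation*}
(6,0,0),\qquad(150,15,0),\qquad(1800,345,20),\qquad(24,1,0).
\end{equation*}
Conjugate representations have the same restriction.

Let $U_j$ be the ring of integer polynomials modulo $y^4$ with $j\mid n_1$ and $j\mid n_3$. Every generator lies in $U_2$. The ring $U_4$ contains $2U_2$, the square of every element of $U_2$, and the restrictions of $\Lambda^3\mathbf{27}$ and $\mathbf{78}$. A real virtual representation is self-conjugate, so it is an integer combination of sums $M+\bar M$ and of self-conjugate monomials in the generators. The sums restrict into $2U_2$. The self-conjugate monomials are products of $\Lambda^3\mathbf{27}$, $\mathbf{78}$ and factors $W\bar W$. All of these restrict into $U_4$, so $4\mid n_3$. By \eqref{Ey}, an allowed $k$ has $2\mid\binom k3$, that is, $k\not\equiv3\bmod4$.

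Conversely, \eqref{low} gives
\begin{equation}
\red{27}\,\bigl(\red{78}-4\cdot\red{27}\bigr)=6x^3 .
\end{equation}
Adding the complex conjugate shows that $6e_3\in L(E_6)$. From $E_7$ we have $e_1$, $e_2$ and $4e_3$, and so also $2e_3$. The condition is therefore sufficient.

For $F_4$, the real representations $\mathbf{26}$ and $\mathbf{52}$ have $(n_1,n_2)=(6,0)$ and $(18,1)$. Thus
\begin{equation}
\red{26}\,\bigl(\red{52}-3\cdot\red{26}\bigr)=6x^3=3e_3 .
\end{equation}
With the elements inherited from $E_6$, the ring $L(F_4)$ contains $e_1$, $e_2$ and $e_3$. Every $k$ is allowed for $F_4$, and hence for $G_2$.

\subsection{The classical groups}

Let $\pm t_j$ be the non-zero weights of the vector representation of $Spin(N)$, so that $x=\frac12\sum t_j^2$. Let $\pi_i$ be the elementary symmetric functions of $y_j=2\cosh t_j-2$. They are integer combinations of exterior powers of the vector representation, so they lie in $L(Spin(N))$. Equation \eqref{inv} and Newton's identities give
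\begin{equation*}
2x=\pi_1-\frac{\pi_1^2-2\pi_2}{12}+\frac{\pi_1^3-3\pi_1\pi_2+3\pi_3}{90}.
\end{equation*}
Substituting in \eqref{Ek},
\begin{equation}\label{Epi}
E(k)=30k\,\pi_1+\frac{k(3k-5)}2\pi_1^2+5k\,\pi_2+k\,\pi_3+\frac{k(k-2)}2\pi_1\pi_2+\frac r8\pi_1^3,
\end{equation}
where $r=k(k-2)(k-4)/3$ is an integer.

For even $k$ every coefficient in \eqref{Epi} is an integer, so $k$ is allowed for all $N$. For odd $k$ the integer $r$ is odd, and \eqref{Epi} shows that
\begin{equation}\label{odd}
E(k)-rE(1)\in\mZ[\pi_1,\pi_2,\pi_3].
\end{equation}
For $N\le16$ the element $E(1)$ is inherited from $E_8$, so every $k$ is allowed.

For $N\ge17$, restrict to $Spin(17)$ and then to the circle $t_1=t$, $t_2=\dots=t_8=0$. Every virtual representation of $Spin(17)$ has the form $W+\Delta W'$, where $\Delta$ is the spinor and $W,W'$ come from $SO(17)$. On the circle, $W$ and $W'$ are integer polynomials in $y$, while
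\begin{equation}
\Delta=256\cosh\frac t2=256+32y-2y^2+\frac14y^3+\dots
\end{equation}
So the coefficient of $y^3$ always lies in $\frac14\mZ$. On this circle $\pi_1=y$ and $\pi_2=\pi_3=0$, so the coefficient in \eqref{Epi} is $r/8$. Odd $k$ is therefore excluded.

Finally consider $SU(N)$, with $t_j$ the weights of the fundamental representation and $\sigma_i$ their elementary symmetric functions. Equations \eqref{Epi} and \eqref{odd} still hold, so it is enough to realize $k=1$. Here $\sigma_1=0$ and $x=-\sigma_2$, and the leading terms of $\pi_1$ and $\pi_2$ are $2x$ and $x^2+2\sigma_4$. Modulo $\mZ[\pi_1,\pi_2,\pi_3]$ we therefore have
\begin{equation}
E(1)\equiv\frac18\pi_1^3-\frac12\pi_1\pi_2=-2x\sigma_4 .
\end{equation}
The first and fourth elementary symmetric functions of the $e^{t_j}-1$ are virtual characters with leading terms $x$ and $\sigma_4$. Their product plus its conjugate is real and has Chern character $2x\sigma_4$. So every $k$ is allowed for $SU(N)$, and hence for $Sp(N)$. This proves \eqref{table}.

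Every compact connected Lie group embeds in some $SU(N)$. Restricting the solution with $k=1$ gives it an anomaly-free boundary on which $a$ is positive definite.

\section{Global anomalies}\label{global}

Global anomalies are tested on closed spin eleven-manifolds $Y$ carrying a $G$-connection $A$. The boundary condition assigns a $C$-field to $(Y,A)$. In the $E_8$ model of \cite{Flux,DFM} this is a pair $(A',c)$. Here $A'$ is a connection on the $E_8$ bundle of class $kx$, and $c$ is a three-form chosen so that the pair has the differential character $kx(A)$.

The bulk phase is the product of a gravitino factor and $\exp\bigl(\pi i\xi(A')+2\pi i\int_Y\omega\bigr)$. Here $\xi(A')$ is the reduced eta invariant in the $\mathbf{248}$, and $\omega$ is the transgression form of $P$ from $x(A')-p_1/4$ to $x(A')+dc-p_1/4$. The fermion anomaly is the same gravitino factor times $\exp(\pi i\xi(V))$. Anomaly cancellation therefore means that
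\begin{equation}\label{Z}
Z(Y)=\exp\Bigl(\pi i\xi(V)-\pi i\xi(A')-2\pi i\int_Y\omega\Bigr)=1
\end{equation}
for all $Y$. For the Ho\v{r}ava-Witten boundary this holds identically, with $A'=A$ and $c=0$. That case is analyzed in \cite{Flux,FM}.

Suppose that $Y$ bounds a spin manifold $X$ over which the bundle extends. In twelve dimensions the Dirac operator coupled to a real bundle has even index. The Atiyah-Patodi-Singer theorem then gives $Z(Y)=\exp\bigl(2\pi i\int_X(I_{12}-P)\bigr)$, which equals 1 by \eqref{cancel}. So (III) follows from
\begin{equation}\label{omega}
\Omega_{11}^{Spin}(BG)=0\qquad\text{for every simple, simply connected }G .
\end{equation}
For $E_8$ this is due to Stong \cite{Stong}, and related groups are computed by the methods used below in \cite{GM,LY}. We claim no priority for individual cases of \eqref{omega}, but prove it here for all $G$. Recall that $\Omega^{Spin}_{11}(\mathrm{pt})=0$ and that $BG$ is 3-connected.

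Let $G$ be $F_4$, $E_6$, $E_7$ or $E_8$. For these groups $\pi_j(G)=0$ for $4\le j\le7$ and for $j=10$ \cite{Mimura}. Regard $x:BG\to K=K(\mZ,4)$ as an inclusion. The pair $(K,BG)$ is 9-connected, and $\pi_{12}(K,BG)=\pi_{10}(G)=0$. Homotopy excision \cite{Hatcher} gives $\pi_{12}(K/BG)=0$, and this group is in the stable range. The unit map from the sphere spectrum to $MSpin$ has a 3-connected cofiber, so $\pi_{12}(K/BG)$ maps onto $\Omega_{12}^{Spin}(K,BG)$, which therefore vanishes. Hence $\Omega^{Spin}_{11}(BG)$ injects into $\Omega^{Spin}_{11}(K)$, which is zero \cite{Stong}.

Now let $G$ be $G_2$ or a classical group. The map $MSpin\to ko$ has a 7-connected fiber \cite{ABP}, so $\Omega^{Spin}_{11}(BG)$ injects into $\widetilde{ko}_{11}(BG)$. The latter is a finite 2-group, because $H_*(BG;\mZ[\frac12])$ is concentrated in even degrees. We show that the $E_2$ page of its Adams spectral sequence vanishes in stem 11. For this it suffices to treat $\tilde H^*(BG;\mZ_2)$ modulo degrees above 12, as a module over the algebra $\mathcal A(1)$ generated by $\Sq^1$ and $\Sq^2$.

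In this range the cohomology is polynomial \cite{Quillen}. For $G_2$ the generators are $w_4,w_6,w_7$. For $Spin(N)$ one adds those of $w_8,w_{10},w_{11},w_{12}$ whose index is at most $N$. For $N=7,8$ one also adds a class $z$ of degree 8, annihilated by $\Sq^1$ and $\Sq^2$. By the Wu and Cartan formulas the module is a direct sum of the following pieces and of trivial modules in degree 12, with absent classes omitted:
\begin{equation*}
\begin{array}{ll}
G_2,\ Spin(N):&\{w_4,w_6,w_7\},\ \{w_4^2\},\ \{z\},\ \{w_8,w_{10},w_{11}\},\ \{w_4w_6,w_4w_7,w_6^2\}\\[2pt]
SU(N):&\{c_2,c_3\},\ \{c_2^2\},\ \{c_4,c_5\},\ \{c_2c_3,c_3^2\}\\[2pt]
Sp(N):&\text{trivial modules in degrees 4 and 8.}
\end{array}
\end{equation*}
A piece that begins in degree 4 or 8 has a basis $\{g\}$, $\{g,\Sq^2g\}$ or $\{g,\Sq^2g,\Sq^1\Sq^2g\}$. Up to this shift in degree, its Ext groups are those of $ko$, $ku$ or $ksp$ respectively. These vanish in stems congruent to 3 modulo 4 \cite{BC}.

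Two pieces begin in degree 10. The piece $\{c_2c_3,c_3^2\}$ is of $ku$ type and contributes only to even stems. The piece $\{w_4w_6,w_4w_7,w_6^2\}$ is a shift of $\mathcal A(1)$ modulo its elements of degree at least 3. Its relations begin in degree 13, so apart from its generator in stem 10 it contributes only to stems 12 and higher.

Thus stem 11 is empty, which proves \eqref{omega} and (III). The solutions for arbitrary compact connected groups found at the end of section~\ref{levels} satisfy \eqref{Z} as well, since they are restricted from $SU(N)$.

\end{document}
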